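\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Least Singular Values and an Infinite Family of\\
Saturated E-optimal Designs of Order 3 mod 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A saturated E-optimal design is a square $\{+1,-1\}$ matrix whose least
singular value is as large as its order allows. For orders $n>3$ with
$n\equiv3\pmod4$, this value is at most $\sqrt{n-3}$. We prove that the bound
is attained for infinitely many $n$: it is attained for $n=(2q+1)^2+2$
whenever there is a conference matrix of order $q+1$, and in particular for
every odd prime power $q$. To our knowledge, this is the first infinite family
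of saturated two-level designs of order $3\bmod4$ that is optimal under any of
the classical criteria A, D and E. We obtain a candidate Gram matrix from a
condition on $3\times3$ integer matrices, and then decompose it explicitly.
As a consequence we find E-optimal two-level designs with $n$ runs and $k$
factors for all these $n$ and all $4\le k\le n$.
\end{abstract}

\section{Introduction}

How far from singular can an $n\times n$ matrix $R$ with entries in
$\{+1,-1\}$ be? The distance from $R$ to the singular matrices, in the
operator norm, is the least singular value of $R$. We write $\lambda(R)$ for
its square, the least eigenvalue of $RR^T$, and put
\[
 \Lambda_n=\max\bigl\{\lambda(R): R\in\{+1,-1\}^{n\times n}\bigr\}.
\]
In the theory of weighing designs, maximising $\lambda(R)$ is the E-criterion
of Ehrenfeld~\cite{Ehrenfeld}. It minimises the largest variance of an
estimated linear combination of the unknown weights, over coefficient vectors
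of unit length. The other two classical criteria are D, which maximises
$|\det R|$ and is Hadamard's maximal determinant problem, and A, which
minimises the trace of $(RR^T)^{-1}$. It is known that
$\Lambda_n/n\to1$~\cite{AJM}. Our concern is the exact value of $\Lambda_n$.

As with determinants, the answer depends on $n\bmod4$. For $n>3$, parity
considerations give
\begin{equation}\label{eq:bound}
 \Lambda_n\le n-\rho,\qquad
 \text{where } \rho\in\{0,1,2,3\} \text{ and } n\equiv\rho\pmod4 .
\end{equation}
For $\rho=0,1,2$ this bound has long been known to be attained infinitely
often. When $\rho=0$, equality holds for Hadamard matrices. When $\rho=1$, it
holds if $RR^T=(n-1)I+J$, where $J$ is the all-ones matrix, and
Brouwer~\cite{Brouwer} constructed such matrices of order $2q^2+2q+1$ for
every odd prime power $q$; see also~\cite{NR}. When $\rho=2$, it holds for the
matrices that attain the Ehlich--Wojtas determinant bound, of which infinite
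families appear in~\cite{KKS,Whiteman}.

Much less is known for $\rho=3$. Raghavarao~\cite{Raghavarao} considered the
Gram matrix $(n-3)I+3J$. It occurs for $n=7$ and $n=31$, but it requires a
symmetric design on $n$ points, with $4n-3$ a square, and we know of no infinite
family of these. Equality in~\eqref{eq:bound} also holds for certain matrices
of maximal determinant in orders $7$, $11$ and $15$, whose Gram matrices are
listed in~\cite{Orrick}. For non-saturated designs, with $n$ runs and $k<n$
factors, see~\cite{Cheng,GK,JWM}. There the value $n-3$ is reached by adding
three runs to a Hadamard matrix of order $n-3$, but this works only for
$k\le n-3$. The D-criterion is in a similar state: no infinite family of
maximal determinant matrices of order $3\bmod4$ is known, and it is open whether
Ehlich's bound~\cite{Ehlich} is attained for any $n>3$; see~\cite{BEHO}
and~\cite[Problem~6]{EKLO}.

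In this paper we show that~\eqref{eq:bound} is attained infinitely often in the
remaining case $\rho=3$. We prove that
\[
 \Lambda_n=n-3\qquad\text{for } n=(2q+1)^2+2
\]
whenever a conference matrix of order $q+1$ exists. The first orders covered
are $11$, $51$, $123$, $227$ and $363$. The proof is an explicit construction
and needs no computer.

The closest earlier construction is Brouwer's. Our design uses the same kind of
cancellation between a border and the interior of the matrix, and its interior
is a variant of the tensor formula for conference matrices used by
Turyn~\cite{Turyn}. Browne, Egan, Hegarty and \'O~Cath\'ain~\cite{BEHO} adapted
the matrix form~\cite{NR} of Brouwer's designs to orders $3\bmod4$, in order to
obtain large determinants. A feature of our solution is that its Gram matrix has
four very unequal blocks, one of size about $n$ and three of size about
$\sqrt n/2$.

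Notation is fixed in~\S\ref{sec:defs}. In~\S\ref{sec:gram} we describe the Gram
matrices that can attain the bound and select one of them, and
in~\S\ref{sec:decomp} we decompose it. The main theorem, its consequence for
non-saturated designs, and the questions left open are in~\S\ref{sec:main}.

\section{Definitions}\label{sec:defs}

We write $I_a$ for the identity matrix of order $a$, and $J_{a,b}$ for the
$a\times b$ all-ones matrix, with $J_a=J_{a,a}$. The Kronecker product is
denoted by $\ot$.

\begin{definition}
A \emph{design} with $k$ factors and $n$ runs, where $k\le n$, is a $k\times n$
matrix $R$ with entries in $\{+1,-1\}$. Its \emph{Gram matrix} is $RR^T$, and
$\lambda(R)$ is the least eigenvalue of $RR^T$. The design is
\emph{saturated} if $k=n$. It is \emph{E-optimal} if no design of the same size
has a larger value of $\lambda$.
\end{definition}

Negating rows or columns does not change $\lambda(R)$. If $n$ is odd, we can
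negate rows so that each has an even number of entries $-1$. Any two rows then
differ in an even number of places, so every entry of $RR^T$ is congruent to
$n\bmod4$. We call such a design \emph{normalized}.

\begin{definition}
Let $n\equiv3\pmod4$, and give each of $n$ indices a \emph{label}. The
associated \emph{block matrix}~\cite{Ehlich} has diagonal entries $n$. An
off-diagonal entry is $3$ if its two indices have the same label, and $-1$
otherwise. The \emph{block sizes} are the numbers of indices carrying each label.
\end{definition}

\begin{definition}\label{def:core}
A \emph{conference core} of order $q$ is a $q\times q$ matrix $Q$ with zero
diagonal and all other entries $\pm1$, such that
\[
 Q^T=\eps Q \ \text{ for some } \eps\in\{+1,-1\},\qquad
 QJ_q=0,\qquad QQ^T=qI_q-J_q .
\]
\end{definition}

A \emph{conference matrix} of order $q+1$ has zero diagonal, entries $\pm1$
elsewhere, and pairwise orthogonal rows. By a theorem of Delsarte, Goethals and
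Seidel~\cite{DGS}, it can be made symmetric or skew-symmetric by negating rows
and columns. Negating rows together with the corresponding columns, we can then
make the first row $(0,1,\ldots,1)$. Deleting the first row and column leaves a
conference core of order~$q$. For an odd prime power $q$, Paley's
matrix~\cite{Paley} $(\chi(x-y))_{x,y\in\mathbb F_q}$ is a conference core,
where $\chi$ is the quadratic character.

Throughout the paper,
\[
 K=\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{bmatrix},\qquad
 L=\begin{bmatrix}0&0&0\\1&0&0\\0&1&0\\0&0&1\end{bmatrix},\qquad
 \Gamma=KL .
\]
Thus $\Gamma$ consists of the last three columns of the Hadamard matrix $K$.
We number the rows of $\Gamma$ from $0$ to $3$. We have
\begin{equation}\label{eq:Gamma}
 \Gamma^T\Gamma=4I_3,\qquad J_4\Gamma=0,\qquad
 \Gamma\Gamma^T=\Delta,\quad\text{where } \Delta=4I_4-J_4 .
\end{equation}

\section{Candidate Gram Matrices}\label{sec:gram}

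In this section $n>3$, $n\equiv3\pmod4$ and $h=n-3$.

\subsection{The upper bound and the case of equality}

The bound in the following lemma is well known. We include the short proof,
which also identifies the case of equality.

\begin{lemma}\label{lem:bound}
A design $R$ with $n$ runs and $k\ge4$ factors has $\lambda(R)\le h$. If $R$
is saturated and normalized, then $\lambda(R)=h$ if and only if $RR^T$ is a
block matrix with at most four blocks.
\end{lemma}

\begin{proof}
We may assume that $R$ is normalized. Put $G=RR^T$. If an off-diagonal entry
$g$ of $G$ has $|g|\ge3$, then $G$ has a principal $2\times2$ submatrix with
eigenvalue $n-|g|\le h$, so $\lambda(R)\le h$. Otherwise all off-diagonal
entries are $-1$, and $\lambda(R)=n+1-k\le h$.

Now let $k=n$ and $\lambda(R)=h$. Then $G-hI_n$ is positive semidefinite, so it
is the Gram matrix of real vectors of squared length $3$. Their inner products
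lie in $[-3,3]$ and are congruent to $3\bmod4$. Hence any two of the vectors
are equal or have inner product $-1$, and $G$ is a block matrix. If there are
$s$ blocks, then $4I_s-J_s$ is positive semidefinite, so $s\le4$.

Conversely, let $G$ be a block matrix with labels in $\{0,1,2,3\}$.
By~\eqref{eq:Gamma},
\begin{equation}\label{eq:W}
 G=hI_n+WW^T,
\end{equation}
where $W$ is the $n\times3$ matrix whose $i$-th row is the row of $\Gamma$
numbered by the label of~$i$. As $WW^T$ is positive semidefinite of rank at most
$3<n$, the least eigenvalue of $G$ is $h$.
\end{proof}

\subsection{A constraint on the block sizes}

The block sizes are restricted by the requirement that $RR^T$ and $R^TR$ come
from the same matrix $R$. Constraints on this pair of matrices were used for the
maximal determinant problem in~\cite{Orrick,BOOZ}. In our setting they reduce
to a condition of order three. The next lemma explains our choice of Gram
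matrix, but the verification in~\S\ref{sec:decomp} does not depend on it.

\begin{lemma}\label{lem:pair}
Let $R$ be a saturated design such that $RR^T$ has the form~\eqref{eq:W}, with
at least three non-empty blocks. Then there is a $3\times3$ matrix $N$ of odd
integers such that
\begin{equation}\label{eq:N}
 NN^T=hI_3+W^TW .
\end{equation}
\end{lemma}

\begin{proof}
The matrices $RR^T$ and $R^TR$ have the same eigenvalues. After negating columns
of $R$, which leaves $RR^T$ unchanged, Lemma~\ref{lem:bound} gives
$R^TR=hI_n+VV^T$, where every row of $V$ is a row of $\Gamma$. Any three rows of
$\Gamma$ are independent, so $W$ has rank $3$, and hence so does $V$.

Computing $RR^TR$ in two ways gives $WW^TR=RVV^T$. Therefore $RV=WN$, where
$N=W^TRV(V^TV)^{-1}$. Substituting this back and cancelling $W$ gives
$W^TR=NV^T$. It follows that
\[
 WNN^T=RVN^T=RR^TW=W(hI_3+W^TW),
\]
and cancelling $W$ yields~\eqref{eq:N}.

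The entries of $WN=RV$ are odd integers. So three rows of $\Gamma N$ consist of
odd integers, and so does the fourth, because the four rows sum to zero. Since
$N=\frac14\Gamma^T(\Gamma N)$, each entry of $N$ has the form
$\frac14(y_1+y_2-y_3-y_4)$, with the $y_i$ odd and summing to zero. This equals
the integer $\frac12(y_1+y_2)$. By~\eqref{eq:N}, the squares of the entries in a
row of $N$ sum to $2n-3\equiv3\pmod4$, so all three are odd.
\end{proof}

A simple one-parameter solution of~\eqref{eq:N} is
\[
 N=t(J_3-I_3)-I_3,\qquad t=2q+1 .
\]
The diagonal entries of $NN^T$ are $2t^2+1$, which forces $n=t^2+2$. The
off-diagonal entries are $t^2-2t=4q^2-1$. If the block sizes are
$r_0,r_1,r_2,r_3$, then the off-diagonal entries of $W^TW$ are the numbers
$r_0+r_a-r_b-r_c$ with $\{a,b,c\}=\{1,2,3\}$. Solving, we get
\begin{equation}\label{eq:sizes}
 n=4q^2+4q+3,\qquad (r_0,r_1,r_2,r_3)=(4q^2+q,\;q+1,\;q+1,\;q+1).
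\end{equation}
The block matrix with these sizes is our candidate.

\section{Decomposition}\label{sec:decomp}

Fix a conference core $Q$ of order $q$, with $Q^T=\eps Q$, and let
$h=4q(q+1)$. In this section $I$ and $J$ without subscripts have order $q$, and
$j$ is the all-ones column vector of length $q$. We put $S=QQ^T=qI-J$. Note that
$Qj=Q^Tj=0$.

\subsection{Ingredients of order four}

Let
\[
 u=\begin{bmatrix}1\\1\end{bmatrix},\qquad
 v=\begin{bmatrix}1\\-1\end{bmatrix},\qquad
 X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad
 H_2=\begin{bmatrix}1&1\\1&-1\end{bmatrix}.
\]
Put $\Theta=I_2$ if $\eps=-1$, and
$\Theta=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ if $\eps=1$.
In both cases $\Theta$ is a signed permutation matrix with
$\Theta^T=-\eps\Theta$, so
\begin{equation}\label{eq:Theta}
 \Theta\ot Q+\Theta^T\ot Q^T=0 .
\end{equation}
Define
\begin{align*}
 B_1&=I_2\ot uu^T, & B_2&=X\ot uu^T, & K_+&=H_2\ot u,\\
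 Z_1&=X\ot uv^T, & Z_2&=I_2\ot vu^T, & K_-&=H_2\ot v,
\end{align*}
and $A=(\Theta\ot I_2)(Z_1+Z_2)$. Then $K=[\,K_+\ \ K_-\,]$ and $B_1+B_2=J_4$.
Also put
\[
 P_+=2I_2\ot uu^T=2B_1,\qquad P_-=2I_2\ot vv^T=4I_4-2B_1 .
\]
The relations $u^Tu=v^Tv=2$ and $u^Tv=0$ give the following identities:
\begin{gather}
 B_1B_1^T=B_2B_2^T=Z_1Z_1^T=K_+K_+^T=P_+,\qquad
 Z_2Z_2^T=K_-K_-^T=P_-,\label{eq:id1}\\
 Z_1Z_2^T=Z_1B_2^T=0,\qquad B_1B_2^T=2B_2,\qquad
 Z_2B_1^T=K_-K_+^T,\label{eq:id2}\\
 Z_1K_+=Z_2K_-=B_1K_-=B_2K_-=0,\qquad Z_1K_-=B_2K_+ .\label{eq:id3}
\end{gather}
From~\eqref{eq:id1} and~\eqref{eq:id2} we get $AZ_1^T=2\Theta\ot uu^T$ and
$AZ_2^T=2\Theta\ot vv^T$, and also
\begin{equation}\label{eq:id4}
 AA^T=P_++P_-=4I_4,\qquad AZ_i^T+\eps Z_iA^T=0\quad(i=1,2).
\end{equation}

\subsection{The design}

The interior of the design is the matrix $M=T_0+T_1+T_2+T_3+T_4$ of order
$4q^2$, where
\begin{gather*}
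 T_0=A\ot Q\ot Q,\qquad T_1=Z_1\ot I\ot Q,\qquad T_2=Z_2\ot Q\ot I,\\
 T_3=B_1\ot I\ot J,\qquad T_4=B_2\ot J\ot I .
\end{gather*}
It is bordered by the $4q$ columns $C=[\,C_1\ \ C_2\,]$ and the $4q$ rows
$F=\left[\begin{smallmatrix}F_1\\F_2\end{smallmatrix}\right]$, where
\begin{align*}
 C_1&=K_+\ot I\ot j-K_-\ot Q\ot j, &
 F_1&=K_+^T\ot j^T\ot I-K_-^T\ot j^T\ot Q,\\
 C_2&=K_-\ot j\ot I+K_-\Theta\ot j\ot Q, &
 F_2&=K_-^T\ot I\ot j^T+\Theta K_-^T\ot Q\ot j^T .
\end{align*}
Three more rows and columns complete the matrix:
\begin{equation}\label{eq:R}
 R=\begin{bmatrix}
 M & C & \Gamma\ot j\ot j\\[2pt]
 F & -K\ot J & \Gamma\ot j\\[2pt]
 -\Gamma^T\ot j^T\ot j^T & -L^TK\ot j^T & L^T\Gamma
 \end{bmatrix}.
\end{equation}
The rows of $R$ form three bands, of sizes $4q^2$, $4q$ and $3$. We give label
$0$ to every row of the first band. The second band consists of four consecutive
sets of $q$ rows, which get labels $0,1,2,3$. The rows of the third band get
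labels $1,2,3$. The resulting block sizes are those of~\eqref{eq:sizes}.

\begin{theorem}\label{thm:decomp}
The matrix $R$ in~\eqref{eq:R} has all entries in $\{+1,-1\}$, and $RR^T$ is the
block matrix associated with these labels.
\end{theorem}

\begin{proof}
\emph{The entries.} Index the second and third tensor factors of $M$ by $(x,y)$
for rows and $(x',y')$ for columns. The corresponding $4\times4$ submatrix is
\[
 \begin{cases}
 \pm A & \text{if } x\ne x',\ y\ne y',\\
 B_1\pm Z_1 & \text{if } x=x',\ y\ne y',\\
 B_2\pm Z_2 & \text{if } x\ne x',\ y=y',\\
 B_1+B_2 & \text{if } x=x',\ y=y'.
 \end{cases}
\]
The matrices $B_1$ and $Z_2$ are $\pm1$ on the two diagonal $2\times2$ blocks and
zero elsewhere, while $B_2$ and $Z_1$ are $\pm1$ on the other two blocks and zero
elsewhere. So all four cases give $\{+1,-1\}$ matrices. In $C$ and $F$, the
factors $I$ and $Q$ have complementary supports, and their coefficients are
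$\{+1,-1\}$ matrices. The remaining entries of $R$ are clearly $\pm1$.

We now write $RR^T=(G_{ab})_{1\le a,b\le3}$ according to the three bands, and
compute each part.

\smallskip
\emph{First band with itself.} By~\eqref{eq:id1} and~\eqref{eq:id4},
\begin{align*}
 \sum_{i=0}^4T_iT_i^T={}&(P_++P_-)\ot S\ot S+P_+\ot I\ot S+P_-\ot S\ot I\\
 &+qP_+\ot I\ot J+qP_+\ot J\ot I .
\end{align*}
There are ten cross terms $T_aT_b^T+T_bT_a^T$ with $a<b$.
\begin{itemize}
\item Those with $(a,b)=(0,3),(0,4),(1,3),(2,4)$ vanish because $QJ=0$.
\item Those with $(a,b)=(1,2),(1,4)$ vanish by~\eqref{eq:id2}.
\item Those with $(a,b)=(0,1),(0,2)$ equal $(AZ_1^T+\eps Z_1A^T)\ot Q\ot S$ and
$(AZ_2^T+\eps Z_2A^T)\ot S\ot Q$, and vanish by~\eqref{eq:id4}.
\item The term $(3,4)$ is $4B_2\ot J\ot J$, by~\eqref{eq:id2}.
\item The term $(2,3)$ is $Y+Y^T$, where $Y=K_-K_+^T\ot Q\ot J$,
by~\eqref{eq:id2}.
\end{itemize}
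The border cancels this last term. Indeed, using $\Theta^T=-\eps\Theta$ for the
second equation,
\begin{align*}
 C_1C_1^T&=P_+\ot I\ot J+P_-\ot S\ot J-Y-Y^T,\\
 C_2C_2^T&=P_-\ot J\ot(S+I).
\end{align*}
Adding up, we have
\[
 MM^T+CC^T=P_+\ot U_++P_-\ot U_-+4B_2\ot J\ot J,
\]
where, on substituting $S=qI-J$,
\begin{align*}
 U_+&=S\ot S+I\ot S+(q+1)I\ot J+qJ\ot I=(q^2+q)I_{q^2}+J_{q^2},\\
 U_-&=S\ot S+S\ot I+S\ot J+J\ot(S+I)=(q^2+q)I_{q^2}-J_{q^2}.
\end{align*}
Now $P_++P_-=4I_4$ and $P_+-P_-+4B_2=4J_4-4I_4$. The last three columns of $R$
contribute $\Delta\ot J_{q^2}$, so
\[
 G_{11}=hI_{4q^2}+(4J_4-4I_4+\Delta)\ot J_{q^2}=hI_{4q^2}+3J_{4q^2}.
\]

\smallskip
\emph{Second band with itself.} We have $K_\pm^TK_\pm=4I_2$ and $K_+^TK_-=0$.
Together with~\eqref{eq:Theta} and $Qj=0$, these give
\[
 F_1F_1^T=F_2F_2^T=4qI_2\ot(S+I),\qquad F_1F_2^T=0 .
\]
Thus $FF^T=hI_{4q}-4qI_4\ot J$. Since $(K\ot J)(K\ot J)^T=4qI_4\ot J$, we get
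\[
 G_{22}=hI_{4q}+\Delta\ot J .
\]

\smallskip
\emph{First band with second.} The terms $T_0$ and $T_2$ annihilate $F_1^T$,
because $Qj=0$. Applying $T_1$, $T_3$ and $T_4$ in turn and
using~\eqref{eq:id3},
\begin{align*}
 MF_1^T&=-Z_1K_-\ot j\ot S+B_1K_+\ot j\ot J+qB_2K_+\ot j\ot I\\
 &=(B_1+B_2)K_+\ot j\ot J=J_4K_+\ot J_{q^2,q}.
\end{align*}
The terms $T_0$ and $T_1$ annihilate $F_2^T$ because $Qj=0$, and the other three
do so by~\eqref{eq:id3}. As $J_4K_-=0$, we obtain $MF^T=J_4K\ot J_{q^2,q}$.
Next, $Qj=0$ gives
\begin{equation}\label{eq:Cj}
 C(I_4\ot j)=K\ot j\ot j,
\end{equation}
so $C(K\ot J)^T=4I_4\ot J_{q^2,q}$. Hence
\[
 G_{12}=(J_4K-4I_4+\Delta)\ot J_{q^2,q}=(J_4K-J_4)\ot J_{q^2,q}.
\]
Every row of $J_4K-J_4$ is $(3,-1,-1,-1)$.

\smallskip
\emph{Third band.} Using $Qj=0$ and~\eqref{eq:Gamma}, we find
\[
 M(\Gamma\ot j\ot j)=qJ_4\Gamma\ot j\ot j=0,\qquad
 F(\Gamma\ot j\ot j)=qK^T\Gamma\ot j=4qL\ot j .
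\]
With~\eqref{eq:Cj} and $KK^T=4I_4$, it follows that
\begin{align*}
 G_{13}&=(0-4L+\Delta L)\ot j\ot j=-J_{4q^2,3},\\
 G_{23}&=(-4qL+4qL+\Delta L)\ot j=\Delta L\ot j,\\
 G_{33}&=4q^2I_3+4qI_3+L^T\Delta L=hI_3+L^T\Delta L .
\end{align*}
In all six parts, an off-diagonal entry of $RR^T$ is $3$ when the two labels
agree and $-1$ when they differ. The diagonal entries are $h+3=n$.
\end{proof}

For example, take $q=1$ and $Q=[0]$. Then $M=J_4$, $C=K$ and $F=K^T$, and $R$ is
the matrix in Figure~\ref{fig:11}.

\begin{figure}[htbp]
\[
\left[\begin{array}{cccc|cccc|ccc}
+&+&+&+&+&+&+&+&+&+&+\\
+&+&+&+&+&+&-&-&+&-&-\\
+&+&+&+&+&-&+&-&-&+&-\\
+&+&+&+&+&-&-&+&-&-&+\\ \hline
+&+&+&+&-&-&-&-&+&+&+\\
+&+&-&-&-&-&+&+&+&-&-\\
+&-&+&-&-&+&-&+&-&+&-\\
+&-&-&+&-&+&+&-&-&-&+\\ \hline
-&-&+&+&-&-&+&+&+&-&-\\
-&+&-&+&-&+&-&+&-&+&-\\
-&+&+&-&-&+&+&-&-&-&+
\end{array}\right]
\]
\caption{The design~\eqref{eq:R} for $q=1$, showing signs only. From the top,
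the row labels are $0,0,0,0,0,1,2,3,1,2,3$.}
\label{fig:11}
\end{figure}

\section{The Least Singular Value for Order $(2q+1)^2+2$}\label{sec:main}

\begin{theorem}\label{thm:main}
Suppose that a conference matrix of order $q+1\ge2$ exists, and let
$n=(2q+1)^2+2$. Then $\Lambda_n=n-3$. That is, the largest possible least
singular value of a $\{+1,-1\}$ matrix of order $n$ is
\[
 \sqrt{n-3}=2\sqrt{q(q+1)},
\]
and the matrix~\eqref{eq:R} is a saturated E-optimal design. In particular, this
holds for every odd prime power $q$, and so for infinitely many
$n\equiv3\pmod4$.
\end{theorem}

\begin{proof}
As explained in~\S\ref{sec:defs}, there is a conference core of order $q$. By
Theorem~\ref{thm:decomp}, the matrix~\eqref{eq:R} is a saturated design whose
Gram matrix has the form~\eqref{eq:W}, so $\lambda(R)=n-3$. By
Lemma~\ref{lem:bound}, no design of this order has a larger value.
\end{proof}

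\begin{remark}
The Gram matrix $(n-3)I_n+3J_n$ cannot occur in these orders. Its determinant is
$(n-3)^{n-1}(4n-3)$, and $4n-3=(4q+2)^2+5$ is not a square for $q\ge1$.
\end{remark}

\begin{corollary}
Let $n$ be as in Theorem~\ref{thm:main}, and let $4\le k\le n$. Any $k$ rows of
the matrix~\eqref{eq:R} form an E-optimal design with $k$ factors and $n$ runs,
and this design has $\lambda=n-3$.
\end{corollary}

\begin{proof}
The Gram matrix of these rows is a principal submatrix of $RR^T$, so its least
eigenvalue is at least $n-3$. Lemma~\ref{lem:bound} shows that this cannot be
exceeded.
\end{proof}

The corollary includes the three cases $k=n-2$, $n-1$ and $n$ that are not
reached by bordering a Hadamard matrix of order $n-3$. Table~1 lists the first
ten orders. Each $q$ in the table is a prime power, except for $q=1$ and $q=15$,
where a skew-symmetric conference matrix of order $q+1$ is well known.

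\begin{center}
\begin{tabular}{|r|r|r|l|}
\hline
$q$ & order $n$ & $\Lambda_n$ & block sizes\\
\hline
1 & 11 & 8 & $5,2,2,2$\\
3 & 51 & 48 & $39,4,4,4$\\
5 & 123 & 120 & $105,6,6,6$\\
7 & 227 & 224 & $203,8,8,8$\\
9 & 363 & 360 & $333,10,10,10$\\
11 & 531 & 528 & $495,12,12,12$\\
13 & 731 & 728 & $689,14,14,14$\\
15 & 963 & 960 & $915,16,16,16$\\
17 & 1227 & 1224 & $1173,18,18,18$\\
19 & 1523 & 1520 & $1463,20,20,20$\\
\hline
\end{tabular}

\medskip
Table 1: Values of $\Lambda_n$ given by Theorem~\ref{thm:main}
\end{center}

\subsection{Discussion}

For our designs, $W^TW=nI_3+(4q^2-1)(J_3-I_3)$. Hence the singular values of $R$
are $\sqrt{n-3}$ with multiplicity $n-3$, then $2q+2$ with multiplicity two, and
$4q+1$ once. In particular,
\[
 |\det R|=4(q+1)^2(4q+1)(n-3)^{(n-3)/2}.
\]
For $q=1$ this is $320\times2^{10}$, the maximal determinant of order $11$, so
the family begins with a known D-optimal design. As $q\to\infty$, the ratio of
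$|\det R|$ to Ehlich's bound tends to $7^{7/2}/11^3\approx0.68$. Thus
Theorem~\ref{thm:main} does not decide whether that bound is ever attained.

We have not determined $\Lambda_n$ for all $n\equiv3\pmod4$, and every order in
our family is congruent to $3\bmod8$. For $\rho=1$ and $\rho=2$, the classical
optimal Gram matrices require $2n-1$ to be a square, or $2n-2$ to be a sum of two
squares, and these conditions exclude most orders. The analogous condition on the
diagonal of~\eqref{eq:N} is that $2n-3$ be a sum of three odd squares. This
always holds, because $2n-3\equiv3\pmod8$. It is therefore natural to ask whether
$\Lambda_n=n-3$ for every $n>3$ with $n\equiv3\pmod4$. We leave this question
open.

\end{document}
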